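\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Real}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Characterizations of the Toeplitz Algebra on the Hardy Spaces of the Ball}
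\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the closed algebra generated by Toeplitz operators with bounded symbols on the Hardy space $H^p$ of the unit ball of $\C^n$, for all $n\ge1$ and $1<p<\infty$. It is the closed linear span of the products of two Toeplitz operators. Moreover, if $P$ is the Szeg\H{o} projection, an operator $A$ belongs to the algebra if and only if every Schur multiplier that makes $P$ compact also makes $AP$ compact. These are the Hardy space counterparts of theorems of Xia and Hagger for Bergman and Fock spaces, whose literal analogues are false. We also obtain a distance formula and a sufficient condition that involves only the size of an integral kernel.
\end{abstract}

\section{Introduction}

Which operators can be approximated in norm by sums of products of Toeplitz operators? On Bergman and Fock spaces this question has a good answer. Xia showed for $p=2$ that the Toeplitz operators themselves are dense in the Toeplitz algebra \cite{Xia15}, and that on the Bergman space membership is detected by compactness of the commutators with Toeplitz operators whose symbols have vanishing oscillation \cite{Xia18}. Using work of Fulsche \cite{Fu}, Hagger \cite{Ha} proved both statements on the Fock space for all $1<p<\infty$.

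On the Hardy space, where the question originates, both statements fail. The Toeplitz operators form a proper closed subspace of the Toeplitz algebra. On the disc, Davidson \cite{Da} determined the essential commutant of the algebra, but Xia \cite{Xia08} showed that the essential bicommutant is strictly larger than the algebra. So no condition on compact commutators can describe it. Even single operators have been hard to place: the question of Barr\'ia and Halmos \cite{BaHa} whether the Ces\`aro operator on $H^2$ belongs to the Toeplitz algebra was settled only this year \cite{BeSt,Sa}. We know of no earlier characterization for $n\ge2$ or $p\neq2$. In this paper we find replacements for both statements that hold in every dimension and for every $p$.

Let $\B$ be the unit ball of $\C^n$ and $\Sp$ its boundary, with normalized surface measure $|\cdot|$. Throughout, $1<p<\infty$, $\frac1p+\frac1q=1$ and $L^p:=L^p(\Sp)$. The Szeg\H{o} projection
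\[(Pu)(z)=\int_{\Sp}S(z,y)u(y)\,\mathrm{d}y,\qquad S(z,y):=(1-z\cdot\overline y)^{-n},\]
maps $L^p$ boundedly onto the Hardy space $H^p$, whose elements we identify with their boundary values. For $f\in L^\infty$ let $M_f$ be the multiplication operator and $T_f:=PM_f|_{H^p}$. The \emph{Toeplitz algebra} $\Tc^p$ is the closed subalgebra of $\Lc(H^p)$ generated by all $T_f$.

A \emph{Schur multiplier} is a pair $m=(f,g)$ with $f=(f_j)\in L^\infty(\Sp;\ell^q)$ and $g=(g_j)\in L^\infty(\Sp;\ell^p)$. We put $\norm m:=\norm f_\infty\norm g_\infty$ and
\[m[T]:=\sum_{j=1}^\infty M_{f_j}TM_{g_j},\qquad T\in\Lc(L^p).\]
By H\"older's inequality the series converges strongly and $\norm{m[T]}\le\norm m\norm T$. The operation multiplies integral kernels by $m(x,y):=\sum_jf_j(x)g_j(y)$. Finally, let
\[\omega(T):=\lim_{\delta\to0}\ \sup\{\norm{m[T]}:\norm m\le1,\ \norm{m[P]}\le\delta\}.\]
Our main results are the following (see Theorem \ref{thm:main} for the full statement).

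\begin{thm*}
Let $n\ge1$, $1<p<\infty$ and $A\in\Lc(H^p)$.
\begin{itemize}
\item[(i)] $\Tc^p$ is the closed linear span of $\{T_fT_g:f,g\in L^\infty\}$. It contains the series $\sum_jT_{f_j}T_{g_j}$ for every Schur multiplier $(f,g)$.
\item[(ii)] $A\in\Tc^p$ if and only if $m[AP]$ is compact for every Schur multiplier $m$ such that $m[P]$ is compact.
\item[(iii)] $\norm P^{-1}\omega(AP)\le\dist(A,\Tc^p)\le\norm P\,\omega(AP)$. In particular, $\dist(A,\Tc^2)=\omega(AP)$.
\end{itemize}
\end{thm*}

For $m(x,y)=f(x)-f(y)$ we have $m[T]=[M_f,T]$. Thus (ii) is the commutator test of Xia and Hagger, with Schur multipliers allowed in place of differences.

The proof uses real-variable methods. Its first step is a local-to-global principle: an operator that almost commutes with functions of small $\BMO$ norm only needs to be approximated on each ball outside a set of small measure. The second step carries out this local approximation by means of a regularity lemma that works on all scales at once. The third step is a duality argument.

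Several ideas are adapted from elsewhere. Averaging commutators over the phases of a partition of unity is used in \cite{Ha,SpTi,Xia18}. Ozawa \cite{Oz} characterized uniform Roe algebras by operator-valued test functions, which is similar in spirit to (ii) and (iii). Lemma \ref{lem:paving} is modelled on the splitting of interpolating sequences and Lemma \ref{lem:stopping} on the stopping times of corona constructions (see \cite{Ga}). Lemma \ref{lem:exhaust} is an exhaustion argument of Maurey--Nikishin type, and Lemma \ref{lem:regular} uses the energy increment of Frieze and Kannan \cite{FrKa}.

Section \ref{sec:prelim} collects preliminary results. The local-to-global principle is proved in Section \ref{sec:local} and applied in Section \ref{sec:products}. Section \ref{sec:char} contains the proof of the main theorem and some corollaries.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ depend only on $n$ and $p$ unless stated otherwise. We write $\1_Y$ both for a characteristic function and for multiplication by it, $\avg_Y$ for the mean over $Y$, and $a\otimes b$ for the operator with kernel $a(x)b(y)$.

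\subsection{Singular integrals on the sphere}

Balls in $\Sp$ refer to the metric $d(x,y):=|1-x\cdot\overline y|^{1/2}$. A ball $B$ has center $c_B$, radius $r_B$ and concentric dilates $\lambda B$. Its measure is comparable to $\min(r_B,1)^{2n}$. We have $|S(x,y)|=d(x,y)^{-2n}$ and
\begin{equation}\label{eq:kernel}
|S(x,y)-S(x,y')|\le C\frac{d(y,y')}{d(x,y)^{2n+1}}\qquad\text{if }d(x,y)\ge2d(y,y'),
\end{equation}
see \cite[Chapters 5 and 6]{Ru}. So $P$ is a Calder\'on--Zygmund operator on a space of homogeneous type, and the following standard facts apply \cite{CRW,CoWe,St}.
\begin{itemize}
\item For $1<s<\infty$ the maximal truncation $P_*$ is bounded on $L^s$, and $P$ is bounded on $L^s(\Sp;L^p(\nu))$ for every measure $\nu$.
\item $\norm{[P,M_b]}\le C\norm b_{\BMO}$, and $[P,M_b]$ is compact if $b$ is continuous.
\item If $\beta\in\BMO$ is real, then $e^{s\beta}Pe^{-s\beta}$ is bounded on $L^p$ for small real $s$.
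\end{itemize}
The uncentered maximal operator $\Mc$ satisfies, for $0\neq h\in L^1$ and $\lambda>0$,
\begin{equation}\label{eq:max}
\norm{\log\Mc h}_{\BMO}\le C,\qquad \Mc\1_{\{\Mc h>\lambda\}}\le C\lambda^{-1}\Mc h.
\end{equation}
The first estimate is from \cite{CoRo} and the second is the localized weak type inequality. We put $\Mc_sh:=(\Mc|h|^s)^{1/s}$.

We fix a system of dyadic cubes \cite{Ch} with top cube $\Sp$. Each cube $Q$ lies in a ball $B_Q$ with $|B_Q|\le C|Q|$, its children have measure at least $c|Q|$, and
\begin{equation}\label{eq:boundary}
|\{y\in Q:d(y,\Sp\setminus Q)\le\rho\,r_{B_Q}\}|\le C\rho^c|Q|.
\end{equation}
A \emph{dyadic partition} $\tau$ is a partition of $\Sp$ into finitely many cubes. Its conditional expectation is denoted by $E_\tau$.

\subsection{The space $\Ec$}

Let
\[\Ec_N:=\Big\{\sum_{i=1}^NM_{a_i}PM_{b_i}:\norm{a_i}_\infty,\norm{b_i}_\infty\le1\Big\},\]
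and let $\Ec$ be the norm closure of $\bigcup_N\Ec_N$ in $\Lc(L^p)$. This is a linear space. Most of our work goes into showing that it is an algebra and contains every $m[P]$.

\begin{lem}\label{lem:rankone}
There is an $N_0$ such that for every ball $B$ and $|a|,|b|\le\1_B$ we have $|B|^{-1}a\otimes b=\sum_{i=1}^{N_0}M_{a_i}PM_{b_i}$ with $|a_i|,|b_i|\le\1_B$. In particular, $\Ec$ contains the compact operators.
\end{lem}

\begin{proof}
We may assume $c_B=(1,0,\dots,0)$ and $r_B\le2$. Write
\[1-x\cdot\overline y=(1-x_1)+x_1(1-\overline y_1)-\sum_{j\ge2}x_j\overline y_j.\]
On $B$ we have $|1-x_1|\le r_B^2$ and $|x_j|\le2r_B$ for $j\ge2$. Taking the $n$-th power, we obtain $|B|^{-1}(1-x\cdot\overline y)^n=\sum_{i\le N_0}f_i(x)\overline{g_i(y)}$ with holomorphic polynomials that are bounded by $1$ on $B$. For $z\in\B$ this gives $\sum_if_i(z)P(\overline{g_i}u)(z)=|B|^{-1}\int u$. Take $a_i=af_i$ and $b_i=b\overline{g_i}$.
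\end{proof}

\begin{lem}\label{lem:paving}
For every $\epsilon>0$ there is an $N$ with the following property. If $\mathcal B$ is a family of balls whose doubles are disjoint and $|a_B|,|b_B|\le\1_B$, then $\sum_{B\in\mathcal B}M_{a_B}PM_{b_B}$ is within $\epsilon$ of $\Ec_N$.
\end{lem}

\begin{proof}
Take $\lambda$ large and then $\eta>0$ small. At most $C\lambda^{2n}$ balls have $\lambda r_B>1$, so we may leave those out. Order $\mathcal B$ linearly so that $B'\prec B$ implies $r_{B'}\le r_B$. We color the balls so that for every $B$
\begin{equation}\label{eq:color}
\sum\{|B'|:B'\prec B,\ B'\text{ has the color of }B,\ d(c_B,c_{B'})<4\lambda r_B\}\le\eta|B|.
\end{equation}
Without the condition on the color the sum is at most $C\lambda^{2n}|B|$. Hence a finite family can be colored greedily, in increasing order, with $C\lambda^{2n}/\eta$ colors. The general case follows from Tychonoff's theorem.

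Fix a color class with union $F$ and a ball $B$ in it. No $B'\succ B$ in the class meets $3\lambda B$. Otherwise \eqref{eq:color} gives $|B|\le\eta|B'|$, hence $r_{B'}>3\lambda r_B$ for small $\eta$, and so $c_B\in2B'$. Consequently $(F\setminus B)\cap3\lambda B$ has measure at most $\eta|B|$. It also lies outside $2B$.

Fix $s\in(1,p)$ and let $u$ be supported in $F$. We estimate the contribution of this set by H\"older's inequality, and that of $\Sp\setminus3\lambda B$ by \eqref{eq:kernel}. For $x\in B$ and small $\eta$ this gives
\[|P(u\1_{F\setminus B})(x)|\le C\eta^{1-1/s}\lambda^{2n/s}\inf_{\lambda B}\Mc_su+C\inf_{\lambda B}(P_*u+\Mc u)\le C\inf_{\lambda B}(P_*u+\Mc_su).\]
Within the class, the sets $\lambda B\setminus\bigcup_{B'\prec B}\lambda B'$ are disjoint. By \eqref{eq:color} they have measure at least $c\lambda^{2n}|B|$. Therefore
\[\sum_B\int_B|P(u\1_{F\setminus B})|^p\le C\lambda^{-2n}\norm u_p^p.\]
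So if $a$ and $b$ are the sums of the $a_B$ and $b_B$ over the class, then $M_aPM_b$ differs from the corresponding sum of the $M_{a_B}PM_{b_B}$ by at most $C\lambda^{-2n/p}$. The errors for different colors act on disjoint sets $F$, so their sum obeys the same bound.
\end{proof}

\subsection{Schur multipliers}

It is convenient to allow any space $X=L^p(\nu)$ in place of $\ell^p$. Every $T\in\Lc(L^p)$ acts on $L^p(\Sp;X)$ with the same norm. For $g\in L^\infty(\Sp;X)$ and $f\in L^\infty(\Sp;X^*)$ we define $M_g\colon L^p\to L^p(\Sp;X)$ by multiplication and $M_f\colon L^p(\Sp;X)\to L^p$ by the bilinear pairing $(\cdot|\cdot)$. We call $m=(f,g)$ a \emph{generalized multiplier} and put $m[T]:=M_fTM_g$ and $m(x,y):=(f(x)|g(y))$. The maps $T\mapsto m[T]$ commute with each other. In particular,
\begin{equation}\label{eq:module}
m[M_aTM_b]=M_a\,m[T]\,M_b\qquad(a,b\in L^\infty).
\end{equation}
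The maps given by Schur multipliers of norm at most $1$ form an absolutely convex set, as one sees by forming $s^{1/q}f\oplus(1-s)^{1/q}f'$ and $s^{1/p}g\oplus(1-s)^{1/p}g'$.

Call a Schur multiplier \emph{elementary} if it has finitely many nonzero components and these are continuous. Then $m[I]$ is multiplication by the continuous function $m(x,x)$, and $m[P]-m[I]P$ is compact.

\begin{lem}\label{lem:smooth}
Let $m$ be a Schur multiplier with $\norm m\le1$. There are elementary $m_k$ with $\norm{m_k}\le1$ and $\limsup\norm{m_k[P]}\le\norm{m[P]}$ such that $m_k[T]\to m[T]$ weakly for every $T$. Moreover, $\norm{m[I]}\le\norm{m[P]}$.
\end{lem}

\begin{proof}
Let $O$ be a neighborhood of the identity in the unitary group, with normalized Haar measure. Put $F(x)(U):=f(Ux)$ and $G(y)(U):=g(Uy)$. These are continuous maps from $\Sp$ into the unit balls of $L^q(O;\ell^q)$ and $L^p(O;\ell^p)$. The generalized multiplier $(F,G)$ sends $T$ to $\int_OM_{f\circ U}TM_{g\circ U}\,\mathrm{d}U$. This tends weakly to $m[T]$ as $O$ shrinks. For $T=P$ its norm is at most $\norm{m[P]}$, because $P$ commutes with rotations. The range of $G$ is compact, so $G$ is uniformly approximated by its conditional expectations onto subspaces isometric to some $\ell^p_J$. This yields the $m_k$.

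For elementary $m$, apply $m[P]$ to $S(\cdot,z)/\norm{S(\cdot,z)}_p$ and let $z\to x\in\Sp$. These vectors tend weakly to $0$ and concentrate at $x$, so $|m(x,x)|\le\norm{m[P]}$. The last assertion follows by passing to the limit.
\end{proof}

\begin{lem}\label{lem:limit}
Let $m_k=(f^k,g^k)$ be Schur multipliers of norm at most $1$ such that $m_k[P]\to T$ weakly. Then $T=m[P]+M_h$ for a generalized multiplier $m$ and some $h\in L^\infty$.
\end{lem}

\begin{proof}
We may assume $\norm{f^k}_\infty,\norm{g^k}_\infty\le1$. An ultrapower $X$ of $\ell^p$ along a free ultrafilter is an $L^p$-space, and its dual is the ultrapower of $\ell^q$ \cite{He}. Since $X$ is reflexive, the contraction $L^1\to X$, $u\mapsto(\int ug^k)_k$, is integration against some $g\in L^\infty(\Sp;X)$. Define $f$ in the same way and let $m=(f,g)$. Testing on products $v(x)u(y)$ shows that $m_k(x,y)\to m(x,y)$ weak$^*$ along the ultrafilter.

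It follows that $\1_Y(T-m[P])\1_{Y'}=0$ for disjoint compact sets $Y,Y'$. By regularity the same holds for disjoint measurable sets. So $T-m[P]$ commutes with every $\1_Y$ and is a multiplication operator.
\end{proof}

\begin{lem}\label{lem:exhaust}
Let $D\in\Lc(L^p)$, $0\le U\in L^p$ and $0\le V\in L^q$. Assume that $|\sum_j\langle Du_j,v_j\rangle|\le\delta$ whenever
\begin{equation}\label{eq:constraint}
\sum_j|u_j|^p\le U^p\quad\text{and}\quad\sum_j|v_j|^q\le V^q.
\end{equation}
Then for every $\epsilon>0$ there are sets $Z,Z'$ with $\int_ZU^p\le\delta/\epsilon$, $\int_{Z'}V^q\le\delta/\epsilon$ and $\norm{\1_{\Sp\setminus Z'}D\1_{\Sp\setminus Z}}\le\epsilon$.
\end{lem}

\begin{proof}
Call a pair $(u,v)$ large if $0<\norm u_p^p=\norm v_q^q<\epsilon^{-1}\langle Du,v\rangle$. Every set of large pairs whose finite subsets satisfy \eqref{eq:constraint} is countable. By Zorn's lemma there is a maximal such set $\{(u_j,v_j)\}$, and $\sum\norm{u_j}_p^p=\sum\norm{v_j}_q^q\le\delta/\epsilon$. Let $Z$ and $Z'$ be the sets where equality holds in the two parts of \eqref{eq:constraint}. They satisfy the integral bounds.

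If the norm bound failed, there would be an $s>0$ and a large pair of bounded functions $u,v$ supported where the respective inequality holds with margin $s$. For a suitable small $\lambda>0$ we could then add $(\lambda^{1/p}u,\lambda^{1/q}v)$ to our set, contrary to maximality.
\end{proof}

\section{Quasi-local Operators}\label{sec:local}

We call $T\in\Lc(L^p)$ \emph{quasi-local} if $\norm{[T,M_b]}\to0$ as $\norm b_{\BMO}\to0$ with $\norm b_\infty\le1$. We call $T$ \emph{locally approximable} if for all $\epsilon,\eta>0$ there is an $N$ such that for every ball $B$ there are $Z_B\subseteq B$ and $T_B\in\Ec_N$ with
\begin{equation}\label{eq:locapp}
|Z_B|\le\eta|B|,\qquad\norm{\1_{B\setminus Z_B}(T-T_B)\1_{B\setminus Z_B}}\le\epsilon.
\end{equation}
On the Fock space, one family of slowly varying partitions of unity serves all operators \cite{Ha}. Here we have to build the partition of unity from the exceptional sets $Z_B$ of the given operator.

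\begin{thm}\label{thm:local}
An operator $T\in\Lc(L^p)$ belongs to $\Ec$ if and only if it is quasi-local and locally approximable.
\end{thm}

\begin{proof}
Necessity follows from the commutator estimate for $P$. For sufficiency let $\epsilon>0$, let $L$ be large, and choose $N$, $Z_B$ and $T_B$ as in \eqref{eq:locapp} with $\eta=L^{-5}$.

\emph{Step 1: generations.} Put $Z_0:=\Sp$, $\Wc_0:=\{\Sp\}$ and $\theta_{\Sp}:=1$. For $k\ge1$ define recursively
\[Z_k:=\bigcup_{B\in\Wc_{k-1}}Z_B,\qquad\Omega_k:=\{\Mc\1_{Z_k}>L^{-2}\},\]
and let $\Wc_k$ be a Whitney cover of the open set $\Omega_k$. This means that $20r_B=d(c_B,\Sp\setminus\Omega_k)$ for $B\in\Wc_k$, that each double $2B$ meets at most $C$ other doubles, and that there are $C/r_B$-Lipschitz functions $\theta_B$ supported in $B$ with $\sum_B\theta_B^2=\1_{\Omega_k}$. This requires $\Omega_k\ne\Sp$. We have $|\Omega_1|\le CL^{-3}$, and we now check that the $\Omega_k$ decrease.

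If a ball $D$ contains a point $x\notin\Omega_k$, then every $B\in\Wc_k$ that meets $D$ lies in $2D$. With \eqref{eq:max} we get
\[\Mc\1_{Z_{k+1}}(x)\le C\eta\,\Mc\1_{\Omega_k}(x)\le C\eta L^2\Mc\1_{Z_k}(x)\le L^{-2}\Mc\1_{Z_k}(x).\]
In particular $x\notin\Omega_{k+1}$, and the estimate can be iterated. For $h_k:=\sum_{l\ge k}L^l\1_{Z_l}$ and $k\ge1$ it follows that $\Mc h_k\le2L^{k-2}$ outside $\Omega_k$. Thus $h_0\in L^1$, and
\[\beta:=\frac{\log\Mc h_0}{\log L}\ge0\quad\text{satisfies}\quad\norm\beta_{\BMO}\le\frac C{\log L}.\]
Let $V_k:=\{\beta\ge k-\frac23\}$ for $k\ge1$. Since $h_0-h_k\le2L^{k-1}$, we have $\Mc h_k>L^{k-1}$ on $V_k$. Using \eqref{eq:max} again, we conclude
\begin{equation}\label{eq:Vk}
V_k\subseteq\Omega_k,\qquad\Mc\1_{V_k}\le C/L\ \text{ outside }\Omega_k.
\end{equation}

\emph{Step 2: a partition of unity.} Choose a Lipschitz function $\chi\ge0$ supported in $[-\frac23,\frac23]$ with $\sum_{k\in\mathbb Z}\chi(s-k)^2=1$. For $k\ge0$ and $B\in\Wc_k$ put $\varphi_{k,B}:=\chi(\beta-k)\theta_B$. These functions have bounded overlap, and $\sum\varphi_{k,B}^2=1$ a.e.\ by \eqref{eq:Vk}. Moreover, $\varphi_{k,B}$ vanishes a.e.\ outside $B\setminus Z_B$, because $\beta\ge k+1$ a.e.\ on $Z_{k+1}$. We claim that for every choice of signs
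\begin{equation}\label{eq:signs}
b:=\sum_{k,B}\pm\varphi_{k,B}\quad\text{satisfies}\quad\norm b_\infty\le C,\quad\norm b_{\BMO}\le\frac C{\log L}.
\end{equation}
Write $b=\sum_k\chi(\beta-k)s_k$ with $s_k:=\sum_{B\in\Wc_k}\pm\theta_B$. Let $D$ be a ball and $\gamma_k:=\chi(\avg_D\beta-k)$. Then $\avg_D|b-\sum_k\gamma_ks_k|\le C/\log L$, and at most two $\gamma_k$ are nonzero. It therefore suffices to bound the oscillation of each $\gamma_ks_k$ on $D$ by $C/\log L$.

The function $s_0$ is constant, so let $k\ge1$. If $D$ meets some $B\in\Wc_k$ with $r_D\le r_B/\log L$, the bound follows from the Lipschitz estimates. Otherwise $(30\log L)D$ is not contained in $\Omega_k$, and \eqref{eq:Vk} gives
\[\gamma_k\le\frac{|D\cap V_k|}{|D|}+\frac C{\log L}\le\frac{C(\log L)^{2n}}L+\frac C{\log L}\le\frac C{\log L}.\]
This proves \eqref{eq:signs}.

\emph{Step 3: gluing.} The average of $M_b[M_b,T]$ over independent random signs is $T-\sum M_{\varphi_{k,B}}TM_{\varphi_{k,B}}$. By \eqref{eq:signs} and quasi-locality its norm is at most $\epsilon$ if $L$ was chosen large enough. By \eqref{eq:locapp} and bounded overlap, replacing $T$ by $T_B$ in each summand changes the sum by at most $C\epsilon$. So $T$ is within $C\epsilon$ of
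\[\sum_kM_{\chi(\beta-k)}S_kM_{\chi(\beta-k)},\qquad S_k:=\sum_{B\in\Wc_k}M_{\theta_B}T_BM_{\theta_B}.\]
Each $\Wc_k$ splits into $C$ families with disjoint doubles. By Lemma \ref{lem:paving}, all $S_k$ are within $\epsilon$ of one and the same $\Ec_{N'}$. At the cost of another $C\epsilon$ we may assume $S_k\in\Ec_{N'}$.

It remains to show that $\sum_kM_{a_k}PM_{b_k}\in\Ec$ if $|a_k|,|b_k|\le\1_{\{|\beta-k|<1\}}$. Since $e^{\pm s\beta}Pe^{\mp s\beta}$ is bounded for some $s>0$, the norm of $M_{a_k}PM_{b_l}$ is $O(e^{-s|k-l|})$. Let $a$ and $b$ be the sums of the $a_k$ and $b_k$ over one residue class modulo $J\ge2$. The supports within a class are disjoint, so $M_aPM_b$ differs from the sum of its diagonal terms by $O(\sum_{l\ge1}e^{-sJl})$. Now add the $J$ classes and let $J\to\infty$.
\end{proof}

\section{Products and Series}\label{sec:products}

In this section we show that $m[P]$ and $PM_gP$ are locally approximable. We work with a weak norm that neglects sets of small measure. Put $t:=2\max(p,q)$, let $t'$ be its conjugate exponent, and let $\norm D_*$ be the norm of $D\in\Lc(L^p)$ as an operator from $L^t(\Sp;\ell^p)$ to $L^{t'}(\Sp;\ell^p)$. Then
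\begin{equation}\label{eq:star}
\norm D_*\le\norm D,\qquad\norm{PD}_*+\norm{DP}_*\le C\norm D_*,\qquad\norm{D\1_Z}_*\le|Z|^c\norm D.
\end{equation}
A set of operators is \emph{tame} if for every $\epsilon>0$ there is an $N$ such that all its members are within $\norm\cdot_*$-distance $\epsilon$ of $\Ec_N$. Tameness is preserved by sums with a bounded number of terms and by multiplication with uniformly bounded functions. A set that lies within $\epsilon$ of a tame set for every $\epsilon$ is tame. The adjoints of a tame set on $L^q$ form a tame set on $L^p$.

\subsection{Molecular operators}

An integral operator $K$ is \emph{$\Lambda$-molecular} if there are finitely many disjoint sets $Q$, balls $B_Q\supseteq Q$ with $|B_Q|\le\Lambda|Q|$, and functions $w_Q\geq0$ such that
\begin{gather*}
|K(x,y)|\le\sum_Q|Q|^{-1}w_Q(x)\1_Q(y),\\
\norm{w_Q}_t\le\Lambda|Q|^{1/t},\qquad w_Q(x)\le\Lambda\Big(\frac{r_{B_Q}}{d(x,c_{B_Q})}\Big)^{2n+1}\text{ for }x\notin2B_Q.
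\end{gather*}
By \eqref{eq:kernel}, the conditions on $w_Q$ hold for $|Pa|$ if $a$ is a bounded scalar or $X$-valued function on $Q$ with mean zero. The constant then depends only on $\norm a_\infty$ and $|B_Q|/|Q|$.

\begin{lem}\label{lem:molecular}
Fix $\Lambda$. The operators $K$, $PK$, $KP$, $K^*$, $K^*P$ and $PK^*$ with $K$ $\Lambda$-molecular form a tame set.
\end{lem}

\begin{proof}
Constants may depend on $\Lambda$. We have $\int w_Q|v|\le C|Q|\inf_Q\Mc_{t'}v$. Thus $|\langle Ku,v\rangle|\le C\int|u|\Mc_{t'}v$, and $K$ is bounded on $L^p$ and on $L^q$. The same estimate with $3t/4$ in place of $t$ shows that the part of the kernel where $w_Q(x)>\lambda$ or $x\notin\lambda B_Q$ has norm at most $C\lambda^{-c}$. So we may assume $w_Q=\lambda\1_{\lambda B_Q}$ for a fixed $\lambda$.

Discard every $Q$ such that $4\lambda B_Q$ meets $4\lambda B_{Q'}$ for at least $J$ other sets $Q'$ with $r_{B_{Q'}}\ge r_{B_Q}$. The discarded sets lie in $\{\sum_{Q'}\1_{9\lambda B_{Q'}}\ge J\}$, which has measure at most $C\lambda^{2n}/J$. By \eqref{eq:star} they are negligible for large $J$. Coloring greedily from large to small radii, we split the remaining sets into $J$ families in which the balls $4\lambda B_Q$ are disjoint.

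We are left with $K=\sum_BK_B$, where the balls $4B$ are disjoint and $|K_B|\le|B|^{-1}\1_{B\times B}$. The weak regularity lemma \cite{FrKa} states that a kernel bounded by $1$ on a probability space is within $\epsilon$, in the $L^\infty\to L^1$ norm, of a step kernel bounded by $1$ whose number of steps depends only on $\epsilon$. The difference has norm at most $2$ from $L^1$ to $L^\infty$, so by interpolation its norm on $L^p$ is at most $C\epsilon^c$. Applying this on each $B$, we reduce to
\[K_0=\sum_B|B|^{-1}a_B\otimes b_B,\qquad|a_B|,|b_B|\le\1_B.\]
These operators are tame by Lemmas \ref{lem:rankone} and \ref{lem:paving}. This proves the assertion for $K$.

By \eqref{eq:star}, the same reductions apply to $PK$ and $KP$. The operators
\[K_1:=\sum_B(\avg_Ba_B)\,\1_{\Sp\setminus2B}PM_{b_B}\]
are tame by Lemma \ref{lem:paving} for the balls $2B$. For $y\in B$ the kernel of $PK_0-K_1$ is
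\[b_B(y)\big(|B|^{-1}Pa_B(x)-(\avg_Ba_B)S(x,y)\1_{\Sp\setminus2B}(x)\big),\]
which is $C$-molecular by \eqref{eq:kernel}. So the $PK_0$, and hence the $PK$, are tame. Since $K_0^*$ has the same form as $K_0$, the remaining assertions follow by taking adjoints.
\end{proof}

For a dyadic partition $\tau$ put
\[P_\tau:=\sum_{Q\in\tau}\1_QP\1_Q,\qquad R_\tau:=P(I-E_\tau)-P_\tau.\]
These operators are uniformly bounded, and $(I-E_\tau)P=P_\tau+R_\tau^*$.

\begin{lem}\label{lem:blocks}
The operators $M_fP(I-E_\tau)M_h$ form a tame set, where $\tau$ is any dyadic partition, $(f,h)$ is a generalized multiplier of norm at most $1$, and $h$ is constant on the cubes of $\tau$. The same holds for $P(I-E_\tau)M_hP$ with scalar $h$ of this kind and $|h|\le1$.
\end{lem}

\begin{proof}
Discard cubes as in the previous proof, with $\lambda=1$, and apply Lemma \ref{lem:paving}. This shows that the $P_\tau$ are tame.

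For $y\in Q\in\tau$ the kernel of $R_\tau$ is $S(x,y)\1_{\Sp\setminus Q}(x)-|Q|^{-1}P\1_Q(x)$. Let $Z$ be the union of the boundary layers in \eqref{eq:boundary}. Then $|Z|\le C\rho^c$, and $R_\tau\1_{\Sp\setminus Z}$ is molecular with a constant depending only on $\rho$. Multiplying a kernel by a function bounded by $1$ does not affect this. By \eqref{eq:star} and Lemma \ref{lem:molecular}, the operators $M_fR_\tau M_h$, $R_\tau M_hP$, $R_\tau^*$ and $R_\tau^*P$ are tame. Since $M_h$ commutes with $P_\tau$ and $P^2=P$, we have
\begin{align*}
M_fP(I-E_\tau)M_h&=M_{(f|h)}P_\tau+M_fR_\tau M_h,\\
P(I-E_\tau)M_hP&=M_hP_\tau P+R_\tau M_hP=M_h(P_\tau+R_\tau^*-R_\tau^*P)+R_\tau M_hP.\qedhere
\end{align*}
\end{proof}

\subsection{Two decomposition lemmas}

In this subsection $p\ge2$, $X=L^p(\nu)$, and $g\colon\Sp\to X$ satisfies $|g|\le1$, where $|\cdot|$ also denotes the norm of $X$. Burkholder's inequality \cite{Bu}, with Fubini's theorem and Minkowski's inequality, gives for $X$-valued martingale differences $\delta_l$
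\begin{equation}\label{eq:mart}
c\Big(\sum_l\norm{\delta_l}_p^p\Big)^{1/p}\le\Big\|\sum_l\delta_l\Big\|_p\le C\Big\|\Big(\sum_l|\delta_l|^2\Big)^{1/2}\Big\|_p.
\end{equation}

Let $\pi$ be a finite measurable partition of $\Sp$. For a cube $Q$, let $G_Q$ be the conditional expectation of $g|_Q$ with respect to $\{Q\cap Y:Y\in\pi\}$. For a dyadic partition $\tau$ put $G_\tau:=\sum_{Q\in\tau}G_Q\1_Q$. The point of the next lemma is that one partition $\pi$ of bounded size works for all $\tau$.

\begin{lem}\label{lem:regular}
For every $\eta>0$ there is a $J$, independent of $g$ and $X$, with the following property. There are a partition $\pi$ into at most $2^J$ sets and a set $W$ with $|W|\le\eta$ such that for every dyadic partition $\tau$
\[\norm{E_\tau M_{g-G_\tau}\1_{\Sp\setminus W}}_{L^p\to L^p(\Sp;X)}\le\sqrt{2\eta}.\]
\end{lem}

\begin{proof}
Call a cube $Q$ bad for $\pi$ if there is a unit vector $e\in X^*$ such that $\psi_Q:=\Real(e|g-G_Q)$ satisfies $\avg_Q\psi_Q^2>\eta$. Refining $\pi$ creates no new bad cubes. Start with $\pi_0=\{\Sp\}$. Given $\pi_j$, let $W_j$ be the union of its bad cubes, and choose a function $\psi_Q$ for each maximal bad cube. Let $\pi_{j+1}$ be generated by $\pi_j$ and the single set $\bigcup_Q\{x\in Q:\psi_Q(x)>0\}$. Write $G'_Q$ for the new conditional expectation on a maximal bad cube. Testing against the sign of $\psi_Q$ and using $|\psi_Q|\le2$, we get
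\[\avg_Q|G_Q'-G_Q|\ge\avg_Q|\psi_Q|\ge\eta/2.\]

Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\pi_j$, its maximal bad cubes, and all measurable subsets of $\Sp\setminus W_j$. Let $\mathcal F_j'$ be generated by $\mathcal F_j$ and $\pi_{j+1}$. Every bad cube for $\pi_{j+1}$ lies in a maximal bad cube for $\pi_j$, so $\mathcal F_j\subseteq\mathcal F_j'\subseteq\mathcal F_{j+1}$. Applying \eqref{eq:mart} to the martingale of $g$ gives $\sum_j(\eta/2)^p|W_j|\le C$. The $W_j$ decrease, so $|W_J|\le\eta$ for some $J$ depending only on $\eta$ and $p$.

Take $\pi=\pi_J$ and $W=W_J$. A cube that is not contained in $W$ is not bad. On such a cube the Cauchy--Schwarz inequality gives $|\avg_Q(g-G_Q)u|\le\sqrt{2\eta}\,(\avg_Q|u|^2)^{1/2}$. Since $p\ge2$, the assertion follows.
\end{proof}

\begin{lem}\label{lem:stopping}
For every $\epsilon>0$ there is an $L$, independent of $g$, $X$ and $\pi$, with the following property. There are successively finer dyadic partitions $\{\Sp\}=\tau_0,\tau_1,\dots,\tau_L$ such that, with $G_l:=G_{\tau_l}$ and $E_l:=E_{\tau_l}$,
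\begin{itemize}
\item[(a)] $E_l|G_l-G_{l-1}|^p\le\epsilon^p$ for odd $l$,
\item[(b)] $\tau_l$ consists of the children of the cubes of $\tau_{l-1}$ for even $l\ge2$,
\item[(c)] $\norm{g-G_L}_p\le\epsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $k$ so that the partition $\sigma$ into cubes of generation $k$ satisfies $\norm{g-G_\sigma}_p\le\epsilon/4$. For odd $l$, replace each $R\in\tau_{l-1}$ by the maximal cubes $Q\subseteq R$ that either have generation at least $k$ or have a child $Q'$ with $\avg_{Q'}|G_{Q'}-G_R|^p>\epsilon^p$. Maximality gives (a). For even $l$ define $\tau_l$ by (b).

Let $L$ be even and let $Y$ be the union of the cubes of $\tau_{L-1}$ of generation less than $k$. For every odd $l<L$, the set $Y$ is covered by cubes of $\tau_l$ that have a child as above. Hence $\norm{G_{l+1}-G_{l-1}}_p^p\ge c\epsilon^p|Y|$, and \eqref{eq:mart} gives $|Y|\le C/(L\epsilon^p)$. Outside $Y$ the partition $\tau_L$ refines $\sigma$. Therefore $\norm{g-G_L}_p\le\epsilon/2+2|Y|^{1/p}$, which gives (c) for large $L$.
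\end{proof}

\subsection{The approximation theorem}

\begin{prop}\label{prop:tame}
Let $p\ge2$. The operators $m[P]$, for generalized multipliers with $\norm m\le1$, form a tame set. So do the operators $PM_gP$ with $g\in L^\infty$, $|g|\le1$.
\end{prop}

\begin{proof}
Let $m=(f,g)$ with $|f|,|g|\le1$. For the second assertion take $X=\C$ and $f=1$. Fix $\epsilon\in(0,1)$ and let $L$ be as in Lemma \ref{lem:stopping}. Let $\pi$ be a partition whose size is bounded in terms of $\epsilon$; it is specified below. With the notation of Lemma \ref{lem:stopping}, put $H_l:=G_l-G_{l-1}$ and $D_l:=E_l-E_{l-1}$. Then
\begin{equation}\label{eq:decomp}
M_g=M_{g-G_L}+M_{G_0}+\sum_{l=1}^L(I-E_l)M_{H_l}+\sum_{l=1}^LD_lM_{H_l}+\sum_{l=1}^LE_{l-1}M_{H_l}.
\end{equation}
We insert this into $M_fPM_g$ and $PM_gP$ and treat the five terms in turn.

\emph{The first three terms.} Outside a set of measure $\epsilon^{p/2}$ we have $|g-G_L|\le\sqrt\epsilon$. By \eqref{eq:star}, the first term contributes at most $C\epsilon^c$ in the norm $\norm\cdot_*$. The function $G_0$ is constant on the sets of $\pi$, so $M_fPM_{G_0}\in\Ec_{\#\pi}$. Next, $H_l=\sum_{Y\in\pi}h_Y\1_Y$, where $|h_Y|\le2$ and $h_Y$ is constant on the cubes of $\tau_l$. So the third term contributes a tame set to $M_fPM_g$ by Lemma \ref{lem:blocks}. For $PM_gP$ we choose $\pi=\{\Sp\}$. Then $G_0$ is constant and the second part of Lemma \ref{lem:blocks} applies.

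\emph{The fourth term.} We show that $\sum_lM_fPD_lM_{H_l}$ is within $\norm\cdot_*$-distance $C\epsilon$ of a sum of $L$ molecular operators whose constants depend only on $\epsilon$. By Lemma \ref{lem:molecular} and \eqref{eq:star}, this suffices for both assertions.

Let $l$ be even. For $y$ in a child $Q'$ of $Q\in\tau_{l-1}$, the kernel of $M_fPD_lM_{H_l}$ is
\[(f(x)|H_l(y))\,P\big(|Q'|^{-1}\1_{Q'}-|Q|^{-1}\1_Q\big)(x).\]
This is $C$-molecular.

Let $l$ be odd, and let $\tilde E_l$ be the conditional expectation for the common refinement of $\tau_l$ and $\pi$. With $\tilde D_l:=\tilde E_l-\tilde E_{l-1}$ we have
\[D_lM_{H_l}=D_lM_{H_l}\tilde E_l=D_lM_{H_l}\tilde E_{l-1}+D_lM_{H_l}\tilde D_l.\]
For $Q\in\tau_{l-1}$, $Y\in\pi$ and $y\in Q\cap Y$, the kernel of $M_fPD_lM_{H_l}\tilde E_{l-1}$ is $|Q\cap Y|^{-1}(f|Pa)(x)$. Here $a=D_l(H_l\1_{Q\cap Y})$ is supported in $Q$, has mean zero and is bounded by $4$. The sets $Q\cap Y$ with $|Q\cap Y|\le\rho|Q|$ have total measure at most $\rho\,\#\pi$. For small $\rho$, removing them costs at most $\epsilon/L$ by \eqref{eq:star}, and what remains is molecular.

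By Lemma \ref{lem:stopping}(a) and the Cauchy--Schwarz inequality,
\[|D_l(H_l\tilde D_lu)|^2\le2\epsilon^2(E_l+E_{l-1})|\tilde D_lu|^2.\]
We combine \eqref{eq:mart}, the dual Doob inequality $\norm{\sum E_lF_l}_{p/2}\le C\norm{\sum F_l}_{p/2}$ for $F_l\ge0$, and Burkholder's inequality. This gives
\[\Big\|\sum_{l\text{ odd}}D_l(H_l\tilde D_lu)\Big\|_p\le C\epsilon\Big\|\Big(\sum_l|\tilde D_lu|^2\Big)^{1/2}\Big\|_p\le C\epsilon\norm u_p,\]
as required.

\emph{The fifth term.} For $PM_gP$ we note that $K_l:=PM_{\overline{H_l}}E_{l-1}$ is $C$-molecular, because $H_l$ has mean zero on the cubes of $\tau_{l-1}$. So the operators $PE_{l-1}M_{H_l}P=PK_l^*$ are tame.

For $M_fPM_g$ we take $\pi$ from Lemma \ref{lem:regular}. Since
\[E_{l-1}M_{H_l}=E_{l-1}M_{g-G_{l-1}}-E_{l-1}E_lM_{g-G_l},\]
that lemma and \eqref{eq:star} give $\norm{\sum_lM_fPE_{l-1}M_{H_l}}_*\le CL\eta^c$. As $L$ does not depend on $\pi$, we can choose $\eta$ in terms of $\epsilon$ alone so that this is at most $\epsilon$.

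For every $\epsilon$, both sets thus lie within $C\epsilon^c$ of a tame set. Hence they are tame.
\end{proof}

Let $\Ac^p$ be the closed subalgebra of $\Lc(L^p)$ generated by $P$ and all $M_h$ with $h\in L^\infty$. For $n=1$ this is the algebra of singular integral operators with bounded measurable coefficients.

\begin{thm}\label{thm:algebra}
Let $1<p<\infty$. Then $m[P]\in\Ec$ for every generalized multiplier $m$, and $PM_gP\in\Ec$ for every $g\in L^\infty$. Consequently, $\Ec$ is an algebra and $\Ac^p$ is the closure of $\Ec+\{M_h:h\in L^\infty\}$.
\end{thm}

\begin{proof}
Taking adjoints, we may assume $p\ge2$. Let $T$ belong to one of the two sets in Proposition \ref{prop:tame}. It is quasi-local, by the commutator estimate for $P$ and \eqref{eq:module}. By Theorem \ref{thm:local} it remains to verify \eqref{eq:locapp}.

Given a ball $B$, put $a:=\max(1-r_B^2,0)c_B$. Let $\phi$ be the involutive automorphism of $\B$ that exchanges $0$ and $a$. Put $k:=(1-|a|^2)^{n/2}S(\cdot,a)$ and $Wu:=k\cdot(u\circ\phi)$. Then $W^2=I$, $WP=PW$ and $WM_hW=M_{h\circ\phi}$. So conjugation by $W$ preserves $\Ec_N$ and both tame sets.

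Apply Proposition \ref{prop:tame} to $WTW$, and then Lemma \ref{lem:exhaust} with $U=V=1$. We obtain $T'\in\Ec_N$ and a set $Z$ with
\[|Z|\le\eta,\qquad\norm{\1_{\Sp\setminus Z}(WTW-T')\1_{\Sp\setminus Z}}\le\epsilon,\]
where $N$ depends only on $\epsilon$ and $\eta$. The Jacobian $|k|^2$ of $\phi$ is comparable to $|B|^{-1}$ on $B$. Hence $\norm{Wu}_p$ is comparable to $|B|^{1/2-1/p}\norm u_p$ for $u$ supported in $B$. It follows that $Z_B:=B\cap\phi(Z)$ and $T_B:=WT'W$ satisfy \eqref{eq:locapp} with $C\eta$ and $C\epsilon$.
\end{proof}

\section{Characterizations of the Toeplitz algebra}\label{sec:char}

We first compute the distance to $\Ac^p$.

\begin{thm}\label{thm:distance}
For every $T\in\Lc(L^p)$ we have $\dist(T,\Ac^p)=\omega(T)$.
\end{thm}

\begin{proof}
The seminorm $\omega$ is dominated by the operator norm. It vanishes on $\Ec$ by \eqref{eq:module}, and on multiplication operators by Lemma \ref{lem:smooth}. So Theorem \ref{thm:algebra} gives $\omega(T)\le\dist(T,\Ac^p)$.

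Conversely, let $0<\rho<\dist(T,\Ac^p)$ and $R>0$. Let $\mathcal C$ be the weak operator closure of the set of all $m[P]$ with $m$ a Schur multiplier of norm at most $1$. It is absolutely convex, compact and metrizable. By Lemma \ref{lem:limit} and Theorem \ref{thm:algebra}, $\mathcal C\subseteq\Ac^p$. Hence $T$ lies outside the compact convex set $R\,\mathcal C+\{D:\norm D\le\rho\}$. There is thus a functional $\Phi(D)=\sum_{j\le J}\langle Du_j,v_j\rangle$ with
\[\Phi(T)>R\sup_{\mathcal C}|\Phi|+\rho\norm\Phi.\]
The norm of $\Phi$ is the infimum of $\sum\norm{u_j}_p\norm{v_j}_q$ over its representations. After rescaling we may therefore assume
\[\sum_j\norm{u_j}_p^p=\sum_j\norm{v_j}_q^q=1,\qquad\Phi(T)>\rho,\qquad\sup_{\mathcal C}|\Phi|\le\delta:=\norm T/R.\]

Put $U:=(\sum|u_j|^p)^{1/p}$, $V:=(\sum|v_j|^q)^{1/q}$, $f_j:=\overline{v_j}/V$ and $g_j:=u_j/U$, with $0/0:=0$. Then $m=(f,g)$ satisfies $\norm m\le1$ and $\Phi(D)=\langle m[D]U,V\rangle$. For every Schur multiplier $m'=(f',g')$ of norm at most $1$,
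\[\Big|\sum_j\langle m[P](g_j'U),\overline{f_j'}V\rangle\Big|=|\Phi(m'[P])|\le\delta.\]
So Lemma \ref{lem:exhaust} applies to $m[P]$. For given $\epsilon>0$ let $Z,Z'$ be the resulting sets, and put $m'':=(\1_{\Sp\setminus Z'}f,\1_{\Sp\setminus Z}g)$. Then $\norm{m''}\le1$, $\norm{m''[P]}\le\epsilon$ and
\[\norm{m''[T]}\ge|\langle m''[T]U,V\rangle|\ge\rho-\norm T\big((\delta/\epsilon)^{1/p}+(\delta/\epsilon)^{1/q}\big).\]
Letting $R\to\infty$ and then $\epsilon\to0$, we obtain $\omega(T)\ge\rho$.
\end{proof}

The next proposition turns compactness into a norm estimate. It plays the same role as the gluing of commutators in \cite[Section 2]{Ha}.

\begin{prop}\label{prop:compact}
Let $T\in\Lc(L^p)$. If $m[T]$ is compact for every Schur multiplier $m$ such that $m[P]$ is compact, then $\omega(T)=0$.
\end{prop}

\begin{proof}
Suppose $\omega(T)>2\epsilon>0$. By Lemma \ref{lem:smooth} there is a bounded sequence of elementary $m_k$ with $\norm{m_k[P]}\to0$, $\norm{m_k[I]}\to0$ and $\norm{m_k[T]}>2\epsilon$. We subtract the multipliers $D\mapsto m_k[I]D$, whose norms tend to $0$. So we may assume that $m_k[P]$ is compact and that $K_k:=m_k[T]$ has norm greater than $\epsilon$. By hypothesis $K_k$ is compact.

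For continuous $\varphi$ the hypothesis also shows that $[T,M_\varphi]$ is compact. It thus lies in $\Ec$ by Lemma \ref{lem:rankone}, and therefore
\[\norm{[K_k,M_\varphi]}=\norm{m_k[[T,M_\varphi]]}\to0.\]
Take a finite continuous partition of unity $\sum\varphi_i^2=1$ with bounded overlap, supported in balls of a given small radius. Then $\norm{K_k-\sum_iM_{\varphi_i}K_kM_{\varphi_i}}\to0$. So for large $k$ one of these balls $B$ satisfies $\norm{\1_BK_k\1_B}>c\epsilon$.

Passing to a subsequence, we find such balls $B_k$ whose radii tend to $0$ and whose centers tend to a point $x_0$. As $K_k$ is compact, the inequality survives if we remove a small neighborhood of $x_0$ from $B_k$. After passing to a further subsequence we have disjoint sets $Y_k$ with $\norm{\1_{Y_k}K_k\1_{Y_k}}>c\epsilon$.

Now $m[D]:=\sum_k\1_{Y_k}m_k[D]\1_{Y_k}$ defines a Schur multiplier. The operator $m[P]$ is a direct sum of compact operators whose norms tend to $0$, so it is compact. But $m[T]$ is not compact, a contradiction.
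\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $n\ge1$, $1<p<\infty$ and $A\in\Lc(H^p)$. The following are equivalent:
\begin{itemize}
\item[(a)] $A$ lies in the closed linear span of $\{T_fT_g:f,g\in L^\infty\}$.
\item[(b)] $A\in\Tc^p$.
\item[(c)] $A$ is a norm limit of series $\sum_jT_{f_j}T_{g_j}$ with $(f,g)$ a Schur multiplier.
\item[(d)] $AP$ is quasi-local and locally approximable.
\item[(e)] $m[AP]$ is compact for every Schur multiplier $m$ such that $m[P]$ is compact.
\item[(f)] $\omega(AP)=0$.
\end{itemize}
Moreover, $\norm P^{-1}\omega(AP)\le\dist(A,\Tc^p)\le\norm P\,\omega(AP)$ for all $A\in\Lc(H^p)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:algebra} has two consequences. If $A\in\Tc^p$, then $AP\in\Ec$. If $T\in\Ac^p$, then $PT|_{H^p}$ satisfies (a), because $M_fPM_g$ compresses to $T_fT_g$ and $M_h$ to $T_hT_1$.

``(a) $\Rightarrow$ (b)'' and ``(a) $\Rightarrow$ (c)'' are trivial. ``(c) $\Rightarrow$ (a)'' holds because $\sum_jT_{f_j}T_{g_j}$ is the compression of $m[P]\in\Ec$. By Theorem \ref{thm:local}, (d) means that $AP\in\Ec$. This gives ``(b) $\Rightarrow$ (d)'' and, with \eqref{eq:module}, ``(d) $\Rightarrow$ (e)''. ``(e) $\Rightarrow$ (f)'' is Proposition \ref{prop:compact}. If (f) holds, then $AP\in\Ac^p$ by Theorem \ref{thm:distance}, and (a) follows by compression.

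The maps $A\mapsto AP$ and $T\mapsto PT|_{H^p}$ have norm at most $\norm P$, and they send $\Tc^p$ and $\Ac^p$ into each other. So the distance estimate follows from Theorem \ref{thm:distance}.
\end{proof}

We close with two corollaries. The first is an analogue of the fact that sufficiently localized operators belong to the Toeplitz algebra of the Fock space. Let $\Pc_z(x):=(1-|z|^2)^n|S(z,x)|^2$ be the Poisson--Szeg\H{o} kernel. Recall that for a Carleson measure $\mu$ on $\B$ the map $u\mapsto\Pc[u]$, $\Pc[u](z):=\int\Pc_zu$, is bounded from $L^s$ to $L^s(\mu)$ for all $s>1$ \cite{Ho}.

\begin{cor}\label{cor:kernel}
Let $\mu$ be a Carleson measure on $\B$ and let $K$ be an integral operator on $\Sp$ with
\[|K(x,y)|\le\int_\B\Pc_z(x)\Pc_z(y)\,\mathrm{d}\mu(z).\]
Then $PK|_{H^p}\in\Tc^p$ for all $1<p<\infty$.
\end{cor}

\begin{proof}
Let $\norm m\le1$ and $\norm{m[P]}\le\delta$, and put $\overline m:=(\overline f,\overline g)$. By Lemma \ref{lem:rankone}, every ball $B$ satisfies
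\[|B|^{-2}\iint_{B\times B}|m|^2=|B|^{-1}\big\langle\overline m\big[m[|B|^{-1}\1_B\otimes\1_B]\big]\1_B,\1_B\big\rangle\le N_0\delta.\]
For each $z$ there is a ball $B$ with $\Pc_z\le C/|B|$ and $\int_{\Sp\setminus\lambda B}\Pc_z\le C\lambda^{-2n}$ for all $\lambda\ge1$. As $|m(x,y)|\le1$, optimizing $\lambda$ gives $\iint|m(x,y)|^t\Pc_z(x)\Pc_z(y)\le C\delta^c$ uniformly in $z$. Since $t'<\min(p,q)$, H\"older's inequality yields
\[|\langle m[K]u,v\rangle|\le C\delta^{c}\int_\B\Pc[|u|^{t'}]^{1/t'}\Pc[|v|^{t'}]^{1/t'}\,\mathrm{d}\mu\le C_\mu\delta^{c}\norm u_p\norm v_q.\]
The same estimate without $m$ shows that $K$ is bounded. So $\omega(K)=0$, and $K\in\Ac^p$ by Theorem \ref{thm:distance}.
\end{proof}

The case of equality shows that $u\mapsto\int_\B S(\cdot,z)u(z)\,\mathrm{d}\mu(z)$ belongs to $\Tc^p$ for every Carleson measure $\mu$. For $n=1$, the Ces\`aro operator $u\mapsto\int_0^1\frac{u(sx)}{1-sx}\,\mathrm{d}s$ is given by the kernel $\int_0^1\frac{\Pc_{sx}(y)}{1-sx}\,\mathrm{d}s$. Averaging over the discs $|z-sx|<(1-s)/2$ and using Harnack's inequality, we see that Corollary \ref{cor:kernel} applies with $\mu$ equal to $C|1-z|^{-1}$ times area measure. Thus the Ces\`aro operator lies in $\Tc^p$ for every $p$. For $p=2$ this recovers the answer to the question of Barr\'ia and Halmos given in \cite{BeSt,Sa}.

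The rotations $C_Uu:=u\circ U$ do not act norm continuously on $\Tc^p$. Nevertheless the algebra is closed under averaging.

\begin{cor}
Let $A\in\Tc^p$ and let $\nu$ be a probability measure on the unitary group. Then the weak integral $\int C_UAC_U^{-1}\,\mathrm{d}\nu(U)$ belongs to $\Tc^p$. In particular, so does the diagonal part of $A$ with respect to the monomials.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} we may assume $A=T_fT_g$. The integral is then $\int T_{f\circ U}T_{g\circ U}\,\mathrm{d}\nu(U)$. This is the compression of $m[P]$ for a generalized multiplier with $X=L^p(\nu)$, so Theorem \ref{thm:algebra} applies. For the last statement take the Haar measure of the diagonal unitaries.
\end{proof}

\end{document}
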